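\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\Bk}{\operatorname{Bk}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[A short proof of the Euler--Poincar\'e formula]
{A short proof of the Euler--Poincar\'e formula\\ for depth zero Bernstein projectors}
\author{Claude}
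\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbasch--Ciubotaru--Moy express the Bernstein projector attached to a cuspidal representation of a parahoric subgroup as an Euler--Poincar\'e sum of Peter--Weyl idempotents over the Bruhat--Tits building. We give a short proof of their formula, the same for split and nonsplit groups. One pairing of facets, read off from barycentric coordinates, yields the convergence, the invariance and the value of the sum.
\end{abstract}

\maketitle

\section{Introduction}

The formula proved here joins the Bernstein center of a $p$-adic group to the geometry of its building. Throughout, $\mG$ is a connected absolutely quasisimple group over a non-archimedean local field $k$, with group of rational points $G$ and Bruhat--Tits building $\B$. The parahoric subgroup of a facet $E$ is $G_E$, its pro-unipotent radical is $G_E^+$, and $e_E^+$ is the idempotent which averages over $G_E^+$.

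Two older theories supply the terms of the formula.

\begin{itemize}
\item[$\bullet$] Bernstein \cite{BD} sorted the irreducible smooth representations of $G$ into components $\Omega=[M,\pi]$, where $\pi$ is an irreducible cuspidal representation of a Levi subgroup $M$. Each component has a projector $P(\Omega)$, which is a $G$-invariant essentially compact distribution.

\item[$\bullet$] Moy--Prasad \cite{MPa,MPb} and Morris \cite{Mo} described the components of depth zero. A \emph{cuspidal pair} $(F,\sigma)$ is a facet $F$ together with the inflation $\sigma$ to $G_F$ of an irreducible cuspidal representation of $G_F/G_F^+$. It determines a Levi subgroup $M$, an open subgroup $\F_F$ of $M$, and a set $\E(\sigma)$ of representations of $\F_F$ (see \S\ref{prelim}). The representations $\pi(\tau)=\cInd_{\F_F}^M\tau$, for $\tau\in\E(\sigma)$, are irreducible and cuspidal. They give a finite set of components
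$$
\Sf(F,\sigma)\ :=\ \{\,[M,\pi(\tau)]\ |\ \tau\in\E(\sigma)\,\}.
$$
\end{itemize}

Alternating sums of idempotents over $\B$ were studied by Meyer--Solleveld \cite{MS}, following the resolutions of Schneider--Stuhler \cite{SS}. Bezrukavnikov--Kazhdan--Varshavsky \cite{BKV} then showed that $\sum_E(-1)^{\dim E}e_E^+$, summed along finite convex subcomplexes, is the projector to all of depth zero.

Barbasch--Ciubotaru--Moy \cite{BCM} refined this as follows. Fix $\tau\in\E(\sigma)$ and a parabolic subgroup $Q=MU$, and put $I(\tau)=\Ind_Q^G\pi(\tau)$. Let $\Bk(E)$ be the set of irreducible representations of $G_E$ which occur in $I(\tau)^{G_E^+}$. The \emph{Peter--Weyl idempotent} of $E$ is the function, supported on $G_E$, given by
$$
e_{\tau,E}(g)\ :=\ \frac{1}{\meas(G_E)}\sum_{\kappa\in\Bk(E)}\deg(\kappa)\,\Theta_\kappa(g^{-1}),
$$
where $\Theta_\kappa$ is the character of $\kappa$. In any smooth representation, it projects to the sum of the $\kappa$-isotypic subspaces for $\kappa\in\Bk(E)$.

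To sum over $\B$ one needs an \emph{exhaustion}, that is, an increasing sequence of nonempty finite subcomplexes $\Sigma_n$ with union $\B$. We call it \emph{star-shaped} about $x\in\B$ if each $\Sigma_n$ contains the geodesic from each of its points to $x$. Convex exhaustions are star-shaped. So are the Bruhat balls used in \cite{BCM} (Lemma \ref{ball}), which need not be convex.

\begin{thm*}
Let $(F,\sigma)$ be a cuspidal pair, and let $\tau\in\E(\sigma)$.
\begin{itemize}
\item[$\bullet$] The sum
$$
P\ =\ \sum_{E\subset\B}(-1)^{\dim E}\,e_{\tau,E}
$$
converges to a $G$-invariant essentially compact distribution. Precisely, for every star-shaped exhaustion and every $f\in C_c^\infty(G)$,
$$
\sum_{E\subset\Sigma_n}(-1)^{\dim E}\,e_{\tau,E}\star f\ =\ P\star f\qquad\text{for all large $n$.}
$$
\item[$\bullet$] $P=\sum_{\Omega\in\Sf(F,\sigma)}P(\Omega)$. In particular, $P$ is the projector to the component $[M,\pi(\tau)]$ whenever this is the only member of $\Sf(F,\sigma)$.
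\end{itemize}
\end{thm*}

The 2016 version of \cite{BCM} states that $P$ is always the projector to the single component $[M,\pi(\tau)]$. This is true for simply connected $\mG$ but false in general (see \S\ref{single}). The published version allows a sum of projectors, as we do.

We sketch the proof. Fix a point $x\in\B$, and send each facet $E$ to the facet $D$ which one enters on leaving $E$ in the direction of $x$. Write $x$ in barycentric coordinates with respect to $D$, and let $w$ be a vertex with the largest coordinate. If $x\notin D$, adding or deleting $w$ pairs off the facets sent to $D$. After convolution with the idempotent of an open compact subgroup $J$, the two terms $\pm e_E^+$ of a pair cancel, provided the coordinate of $w$ is large enough. This leaves finitely many $D$, and when $J=G_x^+$ it leaves only the facet of $x$. Moving $x$ shows that the sum is invariant. Finally, we convolve with the projector $z$ of $\Sf(F,\sigma)$ and use the identity $z\star e_E^+=e_{\tau,E}$.

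Several of these ideas come from earlier proofs. The following are taken from \cite{BKV}: the plan of showing that the sum stabilizes and then evaluating it on $e_x^+$; cancellation over intervals of facets; and the use of an affine root which is large at $x$. When $x$ lies inside the base chamber, our grouping of facets is the one in \cite{BCM}. The identity for $z\star e_E^+$ is announced there as unpublished work of Barbasch and Moy. Moy--Savin \cite{MSa} prove a positive depth analogue of the Theorem and of this identity, using a base chamber and associate classes of cuspidal pairs. Lanard \cite{L} builds the depth zero idempotents from Harish-Chandra series, and Bhattacharya--Chen \cite{BC} extend the stabilization to other elements of the center.

The simplifications are these.
\begin{itemize}
\item[(i)] The pairing is explicit and does not depend on $J$. One inequality, \eqref{estimate}, replaces the sectors, permissible sets and height estimates of \cite{BCM}, and the auxiliary subcomplexes of \cite[\S\S4--5]{BKV}.
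\item[(ii)] The base point is arbitrary. So the same Proposition gives convergence, invariance and the value of the sum, for convex exhaustions and Bruhat balls alike.
\item[(iii)] The identity for $z\star e_E^+$ is proved directly. No convolution formulas for finite reductive groups are needed, and no associate facets.
\end{itemize}
We quote only the structure theory of $G$, the basic properties of the Bernstein center, and the theorem of Moy--Prasad stated as Theorem \ref{MP}. No result of \cite{BCM,BKV,MS,MSa} is used.

Section \ref{facets} fixes notation and proves two lemmas on facets. Section \ref{zero} treats the sum of the $e_E^+$, and section \ref{general} deduces the Theorem. The appendix notes that the argument also gives the projectors of positive integral depth.

\section{Notation and two lemmas on facets}\label{facets}

\subsection{Notation}
Facets are open simplices, and $E\le D$ means that $E$ lies in the closure of $D$. We recall the following facts, valid whether or not $\mG$ is split (see \cite{T,MPb,KP}).

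\begin{itemize}
\item[(B1)] $\B$ is a simplicial complex of dimension $\ell$, the $k$-rank of $\mG$. It has an invariant metric, and a bounded set meets finitely many facets. Any two facets lie in an apartment, and any two chambers are joined by a gallery. The geodesic between two points is the straight segment in every apartment containing both. The stabilizer of a point is compact, and is transitive on the apartments through that point.

\item[(B2)] Each apartment carries, equivariantly, affine roots $\psi$ and affine root groups $X_\psi$. There are finitely many gradients, and for a fixed gradient the $X_\psi$ shrink to $\{1\}$ as the constant term grows. The facets of the apartment are the classes of points on which every affine root has constant sign ($+$, $0$ or $-$). The values of the affine roots at a vertex form a discrete set, and there are finitely many orbits of vertices. Hence there is a constant $c>0$ such that, for every vertex $v$,
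$$
\psi(v)>0\quad\Longrightarrow\quad\psi(v)\ge c .
$$

\item[(B3)] If $E$ lies in an apartment $\A$, then $G_E^+$ is generated by the $X_\psi$ with $\psi>0$ on $E$, together with a subgroup which depends only on $\A$. It is normal in $G_E$. If $E\le D$, then $G_E^+\subset G_D^+\subset G_D\subset G_E$. The groups $G_D^+/G_E^+$ with $D>E$ are the unipotent radicals of the proper parabolic subgroups of $G_E/G_E^+$.
\end{itemize}

Fix a Haar measure. For an open compact subgroup $J$, put $e_J=\meas(J)^{-1}1_J$, so that $e_E^+=e_{G_E^+}$. For $x\in E$ we also write $G_x^+=G_E^+$ and $e_x^+=e_E^+$.

\subsection{A simplex lemma}
Let $x$ be a point and $E$ a facet, and take an apartment containing both. For $y\in E$ and small $\epsilon>0$, consider $y_\epsilon=(1-\epsilon)y+\epsilon x$. For every affine root $\psi$,
\begin{equation}\label{sign}
\operatorname{sign}\psi(y_\epsilon)\ =\
\begin{cases}
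\text{the sign of $\psi$ on $E$}&\text{if this is not $0$,}\\
\text{the sign of $\psi(x)$}&\text{otherwise.}
\end{cases}
\end{equation}
So the facet containing $y_\epsilon$ does not depend on $y$ or $\epsilon$. By (B1), it does not depend on the apartment either. We denote it by $E^x$; clearly $E\le E^x$. This is the usual projection map of a building \cite{AB}.

\begin{lemma}\label{simplex}
Suppose $D$ is in the image of $E\mapsto E^x$. In an apartment containing $D$ and $x$, one can write
$$
x=\sum_v t_v\,v,\qquad \sum_v t_v=1,
$$
where $v$ runs over the vertices of $D$ and the $t_v$ are real. A facet $E$ satisfies $E^x=D$ if and only if $E\le D$ and $t_v>0$ for each vertex $v$ of $D$ which is not a vertex of $E$.
\end{lemma}

\begin{proof}
The apartment contains every $E\le D$. If $E^x=D$, then $y$ and $y_\epsilon$ lie in the affine span of $D$, and so does $x$. Now let $E\le D$ be arbitrary, and write $y\in E$ as $\sum s_vv$. Here $s_v>0$ for the vertices of $E$, and $s_v=0$ for the others. The point $y_\epsilon$ lies in $D$ exactly when all its coordinates $(1-\epsilon)s_v+\epsilon t_v$ are positive. For small $\epsilon$, this is the stated condition.
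\end{proof}

\subsection{Bruhat balls}
A subcomplex $\Sigma$ is star-shaped about $x$ if and only if, for all facets $E$,
\begin{equation}\label{star}
E\subset\Sigma\quad\Longleftrightarrow\quad E^x\subset\Sigma .
\end{equation}
Indeed, $\Leftarrow$ holds for every subcomplex, and $\Rightarrow$ says that a geodesic heading for $x$ cannot leave the closed set $\Sigma$.

For chambers $C$ and $D$, the Bruhat height $\hgt_C(D)$ is the number of walls which separate them in an apartment containing both. Let $\Ball(C,m)$ be the union of the closures of the chambers with $\hgt_C\le m$. These balls form an exhaustion of $\B$.

\begin{lemma}\label{ball}
$\Ball(C,m)$ is star-shaped about every point $x$ in the closure of $C$.
\end{lemma}

\begin{proof}
Suppose $E\le D$, where $D$ is a chamber with $\hgt_C(D)\le m$. Work in an apartment containing $C$ and $D$, and put $D'=E^{x'}$ for some $x'\in C$. By \eqref{sign}, $D'$ is a chamber and $E^x\le D'$. Again by \eqref{sign}, an affine root with opposite signs on $C$ and $D'$ does not vanish on $E$. It therefore has the same sign on $D'$, $E$ and $D$. Hence $\hgt_C(D')\le\hgt_C(D)$, and $E^x\subset\Ball(C,m)$.
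\end{proof}

\subsection{The Bernstein center}\label{center}
A $G$-invariant distribution $z$ is \emph{essentially compact} if $z\star f\in C_c^\infty(G)$ for all $f\in C_c^\infty(G)$. By invariance, $z\star f=f\star z$. These distributions form a commutative algebra, the Bernstein center \cite{BD}. Its elements act on each irreducible smooth representation $\Pi$ by scalars $\Pi(z)$, and $\Pi(z\star f)=\Pi(z)\Pi(f)$.

An element of $C_c^\infty(G)$ is determined by its action on the irreducible representations \cite[2.20]{BZ}, and hence so is an element of the center. The component $\Omega=[M,\pi]$ consists of the irreducible subquotients of the representations parabolically induced from unramified twists of $\pi$. Its projector $P(\Omega)$ acts by $1$ on these, and by $0$ on all other irreducible representations.

\section{The projector for depth zero}\label{zero}

\subsection{A convolution property}
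For a point $x$ and a facet $D$, set
$$
q_{x,D}\ :=\sum_{E\,:\,E^x=D}(-1)^{\dim E}\,e_E^+ .
$$

\begin{prop}\label{key}
Fix $x\in\B$.
\begin{itemize}
\item[(i)] For any open compact subgroup $J$, we have $q_{x,D}\star e_J=0$ for all but finitely many $D$.
\item[(ii)] The convolution $q_{x,D}\star e_x^+$ equals $e_x^+$ if $x\in D$, and is zero otherwise.
\end{itemize}
\end{prop}

\begin{proof}
There is a $\rho\ge0$ such that, in every apartment through $x$,
\begin{equation}\label{level}
\psi(x)>\rho\quad\Longrightarrow\quad X_\psi\subset J .
\end{equation}
To see this, shrink $J$ to a normal subgroup of the stabilizer of $x$. By (B1) it is then enough to treat one apartment, where (B2) applies. For $J=G_x^+$ we may take $\rho=0$, by (B3).

Suppose $x\notin D$. We may assume that the fiber $\{E\,|\,E^x=D\}$ is not empty. Write $x=\sum t_vv$ as in Lemma \ref{simplex}, and choose a vertex $w$ of $D$ with $t_w$ largest. Then $t_w>0$. We claim that
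\begin{equation}\label{claim}
c\,t_w>\rho\quad\Longrightarrow\quad q_{x,D}\star e_J=0 .
\end{equation}

Since $x\notin D$, some vertex $u$ of $D$ has $t_u\le0$. By Lemma \ref{simplex}, $u$ is a vertex of every facet in the fiber, so deleting $w$ never leaves the empty set. By the same Lemma, adding or deleting $w$ preserves the fiber. The fiber thus splits into pairs $E<E'$, where $E'$ has the one extra vertex $w$. The two members of a pair carry opposite signs, so it suffices to show that $e_{E'}^+\star e_J=e_E^+\star e_J$.

Let $\psi$ be an affine root which is positive on $E'$ but not on $E$. It vanishes on $E$ and is positive at $w$. Since it has constant sign on $D$, it is nonnegative at every vertex of $D$. The vertices of $D$ outside $E$ have $t_v>0$, so
\begin{equation}\label{estimate}
\psi(x)\ =\ \sum_{v\text{ not a vertex of }E}t_v\,\psi(v)\ \ge\ t_w\,\psi(w)\ \ge\ c\,t_w\ >\ \rho .
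\end{equation}
Therefore $X_\psi\subset J$. By (B3), the group $G_{E'}^+$ is generated by its normal subgroup $G_E^+$ and by $J'=J\cap G_{E'}^+$. So $G_{E'}^+=G_E^+J'$, and
$$
e_{E'}^+\star e_J\ =\ e_E^+\star e_{J'}\star e_J\ =\ e_E^+\star e_J .
$$
This proves \eqref{claim}.

If $c\,t_w\le\rho$, then every $t_v$ is at most $\rho/c$. As the $t_v$ sum to $1$, each is also at least $-\ell\rho/c$. The distance from $x$ to $D$ is then bounded in terms of $\rho$, which leaves finitely many $D$. This proves (i).

For (ii), take $J=G_x^+$ and $\rho=0$. Then \eqref{claim} applies to every $D$ not containing $x$. If $x\in D$, all the $t_v$ are positive, and the fiber consists of all $E\le D$. For these $E$ we have $e_E^+\star e_x^+=e_x^+$, and $\sum_{E\le D}(-1)^{\dim E}=1$.
\end{proof}

\subsection{The Euler--Poincar\'e presentation}
The next statement is due to \cite{BKV} in the case of convex exhaustions.

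\begin{thm}\label{P0}
There is an element $P_0$ of the Bernstein center with the following properties.
\begin{itemize}
\item[(i)] For every star-shaped exhaustion and every $f\in C_c^\infty(G)$,
$$
\sum_{E\subset\Sigma_n}(-1)^{\dim E}\,e_E^+\star f\ =\ P_0\star f\qquad\text{for all large $n$.}
$$
\item[(ii)] $P_0\star e_E^+=e_E^+$ for every facet $E$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $x\in\B$. Any $f\in C_c^\infty(G)$ equals $e_J\star f$ for some $J$, so by Proposition \ref{key}(i) only finitely many $q_{x,D}\star f$ are nonzero. Evaluating these convolutions at $1$ shows that $P^x:=\sum_Dq_{x,D}$ is a distribution. Moreover $P^x\star f=\sum_Dq_{x,D}\star f$ lies in $C_c^\infty(G)$. If $\Sigma$ is a finite subcomplex which is star-shaped about $x$, then \eqref{star} gives
$$
\sum_{E\subset\Sigma}(-1)^{\dim E}\,e_E^+\ =\ \sum_{D\subset\Sigma}q_{x,D}.
$$
So $P^x$ satisfies (i) for every exhaustion which is star-shaped about $x$.

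If $x$ and $y$ lie in the closure of one chamber $C$, Lemma \ref{ball} shows that $P^x$ and $P^y$ are both the limit along the balls $\Ball(C,m)$. Hence they are equal. Passing along galleries, we find that $P^x$ does not depend on $x$; call it $P_0$. Conjugation by $g\in G$ takes $P^x$ to $P^{gx}$, so $P_0$ is invariant. Statement (ii) is Proposition \ref{key}(ii) for a point $x\in E$.
\end{proof}

\section{The projector for a cuspidal pair}\label{general}

\subsection{Preliminaries}\label{prelim}
Let $(F,\sigma)$ be a cuspidal pair, and let $S$ be a maximal split torus whose apartment contains $F$. Following \cite[\S6]{MPb}, let $M$ be the centralizer of the subtorus of $S$ which reduces to the maximal split central torus of $G_F/G_F^+$. Then $M_F=M\cap G_F$ is a maximal parahoric subgroup of $M$, with the same reductive quotient as $G_F$. Its normalizer $\F_F$ in $M$ is compact modulo the center of $M$. The set $\E(\sigma)$ consists of the irreducible smooth representations of $\F_F$ which contain $\sigma|_{M_F}$. They are finite dimensional. We define $\pi(\tau)$, $Q=MU$, $I(\tau)$ and $\Sf(F,\sigma)$ as in the introduction.

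\begin{thm}[{\cite[Proposition 6.6 and Theorem 6.11]{MPb}; see also \cite[\S4]{Mo}}]\label{MP}
Each $\pi(\tau)$ is irreducible and cuspidal. An irreducible smooth representation of $G$ contains $\sigma$ if and only if it is a subquotient of $I(\tau)$ for some $\tau\in\E(\sigma)$.
\end{thm}

An unramified twist of $\pi(\tau)$ is again of the form $\pi(\tau')$. So the last condition says that the representation lies in one of the components in $\Sf(F,\sigma)$.

Let $M_1$ be the kernel of the Kottwitz homomorphism of $M$. We need two standard facts about it.

\begin{itemize}
\item[(L1)] $M_1$ is the open normal subgroup generated by the parahoric subgroups of $M$. Each of these is its own normalizer in $M_1$. The quotient $M/M_1$ is a finitely generated abelian group \cite{HRa,KP}.

\item[(L2)] For every facet $E$ of $\B$, the image of $Q\cap G_E$ in $M=Q/U$ is a parahoric subgroup of $M$.
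\end{itemize}

For (L2), the Iwasawa decomposition lets one assume that $E$ is in the apartment of $S$. Then $Q\cap G_E=(M\cap G_E)(U\cap G_E)$, by \cite[Proposition 2.1.8]{CGP} applied to the parahoric group scheme. The group $M\cap G_E$ is parahoric by \cite[Lemma 4.1.1]{HRo}.

Let $X(M)$ be the group of characters of $M/M_1$. The unramified characters of $M$ form the subgroup of finite index which is trivial on the torsion of $M/M_1$.

\begin{lemma}\label{twist}
Fix $\tau\in\E(\sigma)$.
\begin{itemize}
\item[(i)] The representations $\pi(\tau')$, for $\tau'\in\E(\sigma)$, are the twists $\pi(\tau)\otimes\chi$ with $\chi\in X(M)$.
\item[(ii)] For every facet $E$ and every $\tau'\in\E(\sigma)$, the restrictions of $I(\tau)$ and $I(\tau')$ to $G_E$ are isomorphic.
\item[(iii)] If $(F',\sigma')$ is another cuspidal pair, then $\Sf(F,\sigma)$ and $\Sf(F',\sigma')$ are equal or disjoint.
\end{itemize}
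\end{lemma}

\begin{proof}
(i) For $\chi\in X(M)$, we have $\tau\otimes\chi\in\E(\sigma)$ and $\pi(\tau\otimes\chi)=\pi(\tau)\otimes\chi$. Conversely, let $\tau'\in\E(\sigma)$. The space $\Hom_{M_F}(\tau,\tau')$ is nonzero and finite dimensional, and $\F_F/M_F$ acts on it. By (L1), this group embeds in the abelian group $M/M_1$, so there is a common eigenvector. Such a vector is an isomorphism $\tau\otimes\chi\to\tau'$ for a character $\chi$ of $\F_F/M_F$, and $\chi$ extends to $M/M_1$.

(ii) By Mackey's formula, the restriction of $\Ind_Q^G\pi$ to $G_E$ depends only on the restrictions of $\pi$ to the groups $Q\cap G_{gE}$, for $g\in G$. By (L2), every $\chi\in X(M)$ is trivial on these groups. Now apply (i).

(iii) By (i), the set $\Sf(F,\sigma)$ is recovered from any one of its members $[L,\pi]$ as $\{[L,\pi\otimes\chi]\ |\ \chi\in X(L)\}$. The latter set is unchanged when $(L,\pi)$ is conjugated or twisted by an unramified character. The same description applies to $\Sf(F',\sigma')$.
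\end{proof}

\subsection{The Peter--Weyl idempotents}
Write $\Sf=\Sf(F,\sigma)$ and $z=\sum_{\Omega\in\Sf}P(\Omega)$. We say that an irreducible representation \emph{belongs to} $\Sf$ if its component does.

\begin{prop}\label{PW}
For every facet $E$, we have $e_{\tau,E}=z\star e_E^+$.
\end{prop}

\begin{proof}
Let $\Pi$ be an irreducible smooth representation of $G$, and let $\kappa$ be an irreducible representation of $G_E$ occurring in $\Pi^{G_E^+}$. We show that $\kappa\in\Bk(E)$ if and only if $\Pi$ belongs to $\Sf$.

If $\Pi$ belongs to $\Sf$, it is a subquotient of some $I(\tau')$. Then $\kappa$ occurs in $I(\tau')$, and hence in $I(\tau)$ by Lemma \ref{twist}(ii).

Conversely, suppose $\kappa\in\Bk(E)$. Then $\kappa$ occurs in an irreducible subquotient $\Pi'$ of $I(\tau)$. Choose $F'\ge E$ maximal such that $\kappa$ has nonzero $G_{F'}^+$-fixed vectors. Let $\sigma'$ be an irreducible $G_{F'}$-constituent of the space of these vectors. By maximality and (B3), $(F',\sigma')$ is a cuspidal pair. Both $\Pi$ and $\Pi'$ contain $\sigma'$, so both belong to $\Sf(F',\sigma')$ by Theorem \ref{MP}. As $\Pi'$ also belongs to $\Sf$, Lemma \ref{twist}(iii) gives $\Sf(F',\sigma')=\Sf$. So $\Pi$ belongs to $\Sf$.

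It follows that $\Pi(e_{\tau,E})$ equals $\Pi(e_E^+)$ when $\Pi$ belongs to $\Sf$, and is zero otherwise. The same is true of $\Pi(z\star e_E^+)$. By \S\ref{center}, the two functions are equal.
\end{proof}

\subsection{Proof of the Theorem}\label{proof}
If $\Pi$ belongs to $\Sf$, it contains $\sigma$, so $\Pi(e_F^+)\ne0$. Since $P_0\star e_F^+=e_F^+$, the scalar $\Pi(P_0)$ is $1$. Therefore $z\star P_0=z$.

Now take a star-shaped exhaustion and $f\in C_c^\infty(G)$. For large $n$, Proposition \ref{PW} and Theorem \ref{P0} give
$$
\sum_{E\subset\Sigma_n}(-1)^{\dim E}\,e_{\tau,E}\star f
\ =\ z\star\sum_{E\subset\Sigma_n}(-1)^{\dim E}\,e_E^+\star f
\ =\ z\star P_0\star f
\ =\ z\star f .
$$
Evaluation at $1$ shows that the partial sums converge to $z$ as distributions. Thus $P=z$, which is invariant and essentially compact. \qed

\subsection{Single components}\label{single}
By Lemma \ref{twist}(i), $\Sf$ is a single component whenever $M/M_1$ is torsion free. This covers two main cases.

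\begin{itemize}
\item[$\bullet$] $\mG$ is split and $F$ is a chamber, as for the Iwahori component. Here $M/M_1$ is the cocharacter lattice of $S$.
\item[$\bullet$] $\mG$ is simply connected. Here the algebraic fundamental group of $M$ has a basis permuted by the Galois group, given by the simple coroots outside $M$. So its inertia coinvariants, which contain $M/M_1$, are torsion free.
\end{itemize}

In general there are several components. Let $\Delta$ be a central division algebra of degree $d\ge2$ over $k$, and let $G=\mathrm{GL}_m(\Delta)/k^\times$. Take $F$ to be a chamber and $\sigma$ trivial. Then $\E(\sigma)=X(M)$, and $M/M_1=\mathbb Z^m/\mathbb Z(d,\dots,d)$. The torsion subgroup has order $d$ and is fixed pointwise by the Weyl group, so $\Sf$ has $d$ elements. For $m=1$ this can be seen directly: $\B$ is a point, and $P=e_{G_F}$ acts by $1$ on all $d$ characters of $G/G_F$.

An individual $\Omega\in\Sf$ still has an Euler--Poincar\'e presentation. The computation of \S\ref{proof}, with $P(\Omega)$ in place of $z$, gives
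$$
P(\Omega)\ =\ \sum_{E\subset\B}(-1)^{\dim E}\,P(\Omega)\star e_E^+ .
$$
The terms form an equivariant system of idempotents, but they need not be supported on the groups $G_E$.

\section{Appendix: positive integral depth}

Suppose, as in the appendix of \cite{BCM}, that $\mG$ is split and $r$ is a positive integer. For $E$ in the apartment of $S$, the Moy--Prasad group $G_{E,r^+}$ is generated by $S_{r^+}$ and the $X_{\psi+r}$ with $\psi>0$ on $E$. It is normal in $G_E$. Section \ref{zero} therefore remains valid with $G_{E,r^+}$ and $X_{\psi+r}$ in place of $G_E^+$ and $X_\psi$.

We obtain an element
$$
P_r\ =\ \sum_{E\subset\B}(-1)^{\dim E}\,e_{G_{E,r^+}}
$$
of the Bernstein center, with $P_r\star e_{G_{E,r^+}}=e_{G_{E,r^+}}$ for all $E$. It acts by $1$ on the irreducible representations which have a nonzero vector fixed by some $G_{E,r^+}$. It acts by $0$ on the others, because each of its terms does. This is the formula of \cite{BKV} for the projector to depth at most $r$.

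\end{document}
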